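# Convergence rates for a free-energy-diminishing finite volume scheme for degenerate parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cancès and Guichard proved by compactness that their nonlinear vertex approximate gradient (VAG) scheme for $\partial_tu=\operatorname{div}(\eta(u)\Lambda\nabla(p(u)+V))$ converges in $L^1$. We remove their growth conditions and their lower bound on the lumped masses. We then prove an a priori $L^1$ error estimate for weak solutions. The rate is algebraic for the linear Fokker–Planck equation and for the porous medium equation with drift. Vacuum, discontinuous anisotropic coefficients and general polyhedral meshes are allowed, and the time step is not tied to the mesh size. For regular positive solutions we prove first-order convergence.

## 1. Setting and results

### 1.1 The problem and the scheme

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polyhedron, and let $Q=\Omega\times(0,T)$. We consider, with no-flux boundary conditions,
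$$\partial_tu=\operatorname{div}\big(\eta(u)\Lambda\nabla(p(u)+V)\big),\qquad u(0)=u_0.\tag{1}$$
Throughout we assume (A1)–(A5) of [CG]:

- $\eta$ is even, continuous and nondecreasing on $[0,\infty)$, and vanishes exactly at $0$.
- $p\in L^1_{\rm loc}[0,\infty)$ is locally absolutely continuous on $(0,\infty)$, with $p'>0$, $p(\infty)=\infty$, $\sqrt\eta\,p'\in L^1(0,1)$ and $(\sqrt\eta\,p)(0+)=0$. If $p(0)=-\infty$, put $\mathcal I=(0,\infty)$. Otherwise put $\mathcal I=\mathbb R$ and $p(-a)=2p(0)-p(a)$.
- $\Lambda$ is measurable, symmetric, bounded and uniformly elliptic, and $V$ is Lipschitz.
- $0\le u_0\in L^1$, $\int u_0>0$ and $\int\Gamma(u_0)<\infty$, where $\Gamma(a)=\int_1^a(p-p(1))$.

Put $\mathbf b=\Lambda\nabla V$ and $\phi(a)=\int_0^a\eta p'$, extended as an odd homeomorphism of $\mathbb R$. Give $X=H^1(\Omega)$ the scalar product $\int(\Lambda\nabla y\cdot\nabla z+yz)$, with Riesz map $\mathcal A:X\to X'$. For a vector field $G$, $\operatorname{div}G\in X'$ means $z\mapsto-\int G\cdot\nabla z$. We write $|\cdot|_q$ and $\|\cdot\|_q$ for the norms of $L^q(\Omega)$ and $L^q(Q)$, and $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$.

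A *bounded solution* is a function $u\in L^\infty(Q)\cap H^1(0,T;X')$ with $\phi(u)\in L^2(0,T;X)$, $u(0)=u_0$ and $\partial_tu=\operatorname{div}(\Lambda\nabla\phi(u)+\eta(u)\mathbf b)$.

We use the meshes of [CG, §2.1]. The shape regularity of the simplicial submesh and the connectivity numbers are uniformly bounded. The *nodes* of a cell $\kappa$ are its centre, also denoted $\kappa$, and its vertices $j\in\mathcal V_\kappa$. Let $h_\kappa=\operatorname{diam}\kappa$ and $h=\max h_\kappa$.

For a nodal vector $\psi$, let $\Pi\psi$ be its continuous piecewise affine reconstruction on the submesh. Each cell is divided among its nodes. This gives control volumes $O_i$ of measure $m_i>0$, and we set $\pi\psi=\psi_i$ on $O_i$. Put $D_{\kappa j}\psi=\psi_\kappa-\psi_j$ and $D_\kappa\psi=(D_{\kappa j}\psi)_j$. Define $A_\kappa=(a^\kappa_{jl})$ by
$$\int_\kappa\Lambda\nabla\Pi y\cdot\nabla\Pi\psi=D_\kappa y\cdot A_\kappa D_\kappa\psi .$$

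Let $\tau_n=t_n-t_{n-1}\le\tau$, and let $u_i^0$ be the mean of $u_0$ on $O_i$. The scheme asks for $u_i^n\in\mathcal I$ such that
$$m_i(u_i^n-u_i^{n-1})+\tau_n\sum_jF^n_{ij}=0,\qquad F_{\kappa j}=-F_{j\kappa}=\sqrt{\eta_{\kappa j}}\sum_{l\in\mathcal V_\kappa}a^\kappa_{jl}\sqrt{\eta_{\kappa l}}\,D_{\kappa l}H.\tag{2}$$
Here $H_i=p(u_i)+V(x_i)$ and $\eta_{\kappa j}=\frac12(\eta(u_\kappa)+\eta(u_j))$. We set $u_h=\pi u^n$ on $(t_{n-1},t_n]$. All estimates below hold for every solution of (2).

### 1.2 Previous results

Cancès and Guichard [CG, Theorems 2.3 and 2.4] prove that (2) is solvable and that $u_h$ converges in $L^1(Q)$, without a rate. With $\xi(a)=\int_0^a\sqrt\eta\,p'$, they assume in addition:

**(G)** $\xi\le C(1+\Gamma)$, $\Gamma/\eta\to\infty$ at infinity, and $\sqrt{\eta\circ\xi^{-1}}$ is uniformly continuous.

**(L)** (for convergence only) $m_i\ge c|\kappa|$ for every node $i$ of every cell $\kappa$.

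For uniqueness of the limit they invoke Otto's condition $\eta\circ\phi^{-1}\in C^{1/2}$ [O]. Condition (G) excludes their own test case $\eta=2u^2$, $p=\log u$.

For related schemes, convergence by compactness is proved in [CCK, CNV], a posteriori bounds in [CNV], and long-time estimates in [CHLM]. Uniform-in-time convergence of gradient schemes, without a rate, is proved in [DE].

The a priori rates that I know for weak solutions of degenerate problems concern other schemes. They are of two kinds.

- $H^{-1}$ estimates, for schemes written in the variable $\phi(u)$. These treat equations without drift [CD+], or assume $|\eta(a)-\eta(a')|^2\le C(a-a')(\phi(a)-\phi(a'))$ [RPK]. That inequality fails for the porous medium equation with drift.
- $L^1$ estimates for monotone schemes, such as [KRS]. Scheme (2) is not monotone, and no uniform $L^\infty$ bound is known for it.

To my knowledge, no a priori error estimate was known for (2).

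### 1.3 New results

We use either of two conditions for uniqueness.

**(U1)** $\eta\circ\phi^{-1}\in C^\alpha_{\rm loc}[0,\infty)$ for some $\alpha\in[\frac12,1]$.

**(U2)** $\eta\circ\phi^{-1}$ is locally Lipschitz on $(0,\infty)$, and $|\int\mathbf b\cdot\nabla z|\le C|z|_\infty$ for all $z\in X\cap L^\infty$.

By Green's formula, the last inequality holds if $\mathbf b\in BV(\Omega)$. Under (U1) or (U2), bounded nonnegative data have unique bounded solutions, which contract in $L^1$ (Section 6). For general $u_0$, *the solution* $u$ is the limit in $C([0,T];L^1)$ of the solutions with data $\min(u_0,M)$, as $M\to\infty$.

Put $J_k=(-k,k)$ if $\mathcal I=\mathbb R$, and $J_k=(-\infty,k)$ otherwise. Define the truncation
$$T_k(x,a)=\int_0^a\mathbf 1_{J_k}(p(a')+V(x))\,da'.$$

**Theorem 1.** *Assume neither (G) nor (L). Scheme (2) has a solution. For any sequence of discretizations with $h,\tau\to0$:*

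*(a) The sequence $u_h$ is relatively compact in $L^1(Q)$. Every limit $u$ is a renormalized solution in the following sense. For every large $P$ there is $k\in[P,2P]$ such that $\phi(T_ku)\in L^2(0,T;X)$, and $T_ku$ solves (1) weakly, with datum $T_ku_0$, up to a measure of mass at most $C/P$.*

*(b) Under (U1) or (U2), the whole sequence converges in $L^1(Q)$ to the solution.*

Say that a bounded function $y$ on $\Omega$ has *fractional regularity* if its extension by zero satisfies $\|y(\cdot+x)-y\|_{L^1(\mathbb R^d)}\le C|x|^s$ for some $s>0$. Bounded $BV$ functions qualify. For rates we assume:

**(H)** The datum $u_0$ is bounded and has fractional regularity. For $M\ge1$, the functions $\eta,\phi,\phi^{-1}$ are Hölder on $[0,M]$, with a fixed exponent and constants polynomial in $M$. Moreover, one of the following holds:

- (U1), with $\alpha>\frac12$ and a Hölder constant on $[0,M]$ polynomial in $M$;
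- (U2), with a Lipschitz constant on $[1/M,M]$ polynomial in $M$.

For measurable $\Lambda$, even linear elliptic finite elements can converge arbitrarily slowly [BO]. We therefore measure the resolution by
$$\delta=h+\tau+\varepsilon,\qquad \varepsilon=\sup_{|\mathcal Az|_2\le1}\ \inf_\psi\|z-\Pi\psi\|_X .$$
By Lemma 1 below, $\varepsilon\to0$ as $h\to0$, and $\varepsilon$ is bounded by a power of $h$ if $\Lambda$ has fractional regularity.

**Theorem 2.** *Assume (H), but neither (G) nor (L). There are $C,\gamma,\delta_0>0$, depending only on the data and the mesh regularity, such that for $\delta\le\delta_0$,*
$$\|u_h-u\|_{L^1(Q)}\le C\Big(\delta^\gamma+\frac1{p(\delta^{-\gamma})}\Big).\tag{3}$$
*Moreover, after decreasing $\gamma$,*
$$\|u_h-u\|_{L^1(Q)}\le C\delta^\gamma\tag{4}$$
*in each of the following cases:*

*(i) $p(a)\ge ca^s$ for large $a$, for some $c,s>0$;*

*(ii) $\eta(a)=a$ and $p(a)=\log a$.*

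For example, let $u_0$, $\Lambda$ and $\nabla V$ be bounded $BV$ functions. Then the error is $O((h+\tau)^\gamma)$ for all power laws $\eta=u^{s_1}$, $p=u^{s_2}$ with $s_1,s_2>0$.

We do not optimize $\gamma$. For $p=\log u$ with nonlinear mobility, (3) gives only $O(1/|\log\delta|)$. For regular solutions the exponent is explicit.

**Theorem 3.** *Assume (L). Let $\eta\in C^1(0,\infty)$ and $p\in C^2(0,\infty)$ with $p'>0$ everywhere, and suppose that $\eta(a)+|p^{-1}(p(a)\pm1)|\le C(1+\Gamma(a))$ on $\mathcal I$. Let $u\ge c>0$ be a solution with $u$ and $\partial_tu$ Lipschitz on $\overline Q$. Suppose that $\nabla(p(u)+V)$ is Lipschitz in $x$ on each cell, uniformly. Put $y_i^n=p(u_i^n)-p(u(x_i,t_n))$. Then for $\tau\le\tau_0$, with $\tau_0$ independent of $h$,*
$$\max_n|\pi u^n-u(t_n)|_1+\Big(\sum_n\tau_n\sum_{\kappa,j}\frac{|\kappa|}{h_\kappa^2}\,\eta^n_{\kappa j}(D_{\kappa j}y^n)^2\Big)^{1/2}\le C(h+\tau).$$

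The second-order accuracy observed numerically in [CG] is not proved here.

**Method.** We truncate the discrete solution at a well-chosen level of $H$, in the spirit of renormalized solutions. The residual of the truncation is only weakly small, so $L^1$ stability cannot be applied directly. The key step, Proposition 5, uses an $H^{-1}$ gradient flow to build a nearby function whose residual is strongly small. We then quantify Otto's doubling of the time variable [O], in the manner of Kuznetsov [K].

## 2. Preliminaries

### 2.1 Mesh and elliptic estimates

By [CG, Lemmas A.1 and A.4], the simplices of $\kappa$ have volume comparable to $|\kappa|$, and
$$c|\kappa|h_\kappa^{-2}\,\mathrm{Id}\le A_\kappa\le C|\kappa|h_\kappa^{-2}\,\mathrm{Id}.\tag{5}$$
Hence, on $\kappa$, we have $|\nabla\Pi\psi|\le C|D_\kappa\psi|/h_\kappa$ and $|\Pi\psi-\pi\psi|\le2|D_\kappa\psi|$.

Let $Iz$ be the vector of nodal values of the Scott–Zhang interpolant [SZ] of $z$ on the submesh. Then $I\Pi\psi=\psi$, and $\Pi I$ is bounded on $X$ by (5). The standard estimates give
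$$\begin{gathered}\|z-\Pi Iz\|_X\le C\varepsilon|\mathcal Az|_2,\qquad |z-\pi Iz|_2\le Ch\|z\|_X,\\ |\pi Iz|_\infty\le C|z|_\infty,\qquad |D_\kappa Iz|\le Ch_\kappa|\nabla z|_\infty .\end{gathered}\tag{6}$$
Meyers' estimate for the Neumann problem [G] gives $q>2$ such that
$$\|z\|_{W^{1,q}(\Omega)}\le C|\mathcal Az|_2.\tag{7}$$
The resolvent $R_\lambda=(1+\lambda\mathcal A)^{-1}$ is a contraction in every $L^r(\Omega)$. By the spectral theorem,
$$|(1-R_\lambda)y|_2\le\sqrt\lambda\,\|y\|_X,\qquad\|(1-R_\lambda)y\|_{X'}\le\sqrt\lambda\,|y|_2.\tag{8}$$

**Lemma 1.** *We have $\varepsilon\to0$ as $h\to0$. If $\Lambda$ has fractional regularity, then $\varepsilon\le Ch^\gamma$ for some $\gamma>0$.*

*Proof.* The first claim holds because $\mathcal A^{-1}:L^2\to X$ is compact and smooth functions are dense in $X$.

For the second, let $|\mathcal Az|_2\le1$ and extend $z$ to $W^{1,q}(\mathbb R^d)$. For small $x$, write $\Delta y=y(\cdot+x)-y$ and $\ell=|x|^{1/2}$. Let $\varphi$ be a cutoff vanishing within distance $\ell$ of $\partial\Omega$ and equal to $1$ beyond distance $2\ell$. Testing the equation of $\Delta z$ with $\varphi^2\Delta z$ gives
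$$|\varphi\nabla\Delta z|_2^2\le C\big(|x|^2\ell^{-2}+|x|+|\Delta\Lambda\,\nabla z(\cdot+x)|_2^2\big).$$
By (7) and Hölder's inequality, both the last term and the contribution of the boundary strip are bounded by a power of $|x|$. Thus $\|\Delta z\|_X\le C|x|^\gamma$. Mollifying at scale $\rho$ and interpolating at the nodes gives $\varepsilon\le C(\rho^\gamma+h\rho^{-1-d/2})$. Take $\rho$ to be a small power of $h$. ∎

### 2.2 Conventions

We assume $\delta\le1$. Let $P$ be a large parameter, and put
$$K=1+p^{-1}(3P),\qquad\beta(r)=\max(-K,\min(K,\phi^{-1}(r))),\qquad\mu=\eta\circ\beta.$$
Let $\omega$ be a common concave modulus of continuity of $\beta,\mu$ on $\mathbb R$ and of $\phi,\eta$ on $[-K,K]$.

Constants $C$ are independent of $P$, while constants $C_P$ may depend on it. The symbol $\varpi$ denotes a nondecreasing function with $\varpi(0+)=0$, which may depend on $P$ and change from line to line. None of these depends on the discretization.

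Under (H), all of them satisfy
$$C_P\le CK^N,\qquad\varpi(r)\le CK^N(r^\gamma+r^N)\tag{9}$$
for some $C,N,\gamma>0$ independent of $P$. Indeed, they are built from $K$, $\eta(K)$, $\phi(K)$, $\omega$ and positive powers by finitely many sums, products and compositions. The one exception occurs in Proposition 7, where we check (9) directly.

For $|a|,|a'|\le K$ put $\Phi(a|a')=\int_{a'}^a(\phi-\phi(a'))$. Split the interval of integration according to whether $|\phi-\phi(a')|\le\epsilon$. This gives
$$|a-a'|\le\omega(\epsilon)+\epsilon^{-1}\Phi(a|a'),\qquad\Phi(a|a')\le(a-a')(\phi(a)-\phi(a')).\tag{10}$$
Thus $\int|y-y'|\le\varpi(\int\Phi(y|y'))$ for functions bounded by $K$. By Jensen's inequality, the $L^1$ and $L^2$ distances between their images under $\phi$ or $\eta$ are at most $\varpi(\int|y-y'|)$.

### 2.3 Two facts on gradient flows

Let $\Psi$ be proper, convex and lower semicontinuous on a Hilbert space. We use [B, Theorem 3.6 and Lemma 3.3]:

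- If $u(0)\in\operatorname{dom}\Psi$ and $F\in L^2$, then $u'+\partial\Psi(u)\ni F$ has a unique solution in $H^1(0,T)$.
- If $u\in H^1(0,T)$ and $y\in\partial\Psi(u)$ with $y\in L^2$, then $\Psi(u)$ is absolutely continuous on $[0,T]$, with derivative $\langle y,u'\rangle$.

Apply these in $X'$ to $\Psi(u)=\int_\Omega\int_0^{u}G(x,\phi(a))\,da\,dx$ if $|u|\le K$, and $\Psi=+\infty$ otherwise. If $G$ is nondecreasing in its second variable, $u=\beta(w)$ and $G(\cdot,w)\in X$, then $\mathcal AG(\cdot,w)\in\partial\Psi(u)$. For $G(x,r)=r$, this describes the whole subdifferential. We obtain:

**(B1)** If $|u(0)|\le K$ and $F\in L^2(0,T;X')$, the problem $\partial_tu+\mathcal Aw=F$, $u=\beta(w)$, has a unique solution with $u\in H^1(0,T;X')$ and $w\in L^2(0,T;X)$.

**(B2)** For such a pair,
$$\frac d{dt}\int_\Omega\int_0^{u}G(x,\phi(a))\,da\,dx=\langle\partial_tu,G(\cdot,w)\rangle$$
whenever $G$ is uniformly Lipschitz in $r$, $G(\cdot,0)$ is bounded, and $G(\cdot,w)\in L^2(0,T;X)$. If $G$ is not monotone, write $G=(G+Mr)-Mr$.

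Taking $G=r$, and using (10) and the weak continuity of $u$, gives $u\in C([0,T];L^1)$.

## 3. Truncating the scheme

Put $g_\kappa^2=h_\kappa^{-2}\sum_j\eta_{\kappa j}(D_{\kappa j}H)^2$, and regard $g$ as a piecewise constant function on $Q$. Write $\Gamma(a|a')=\int_{a'}^a(p-p(a'))$ and $E(u)=\sum_im_i(\Gamma(u_i)+u_iV(x_i))$. Testing (2) with $H^n-p(1)$ and using (5) gives
$$E(u^n)-E(u^{n-1})+\sum_im_i\Gamma(u_i^{n-1}|u_i^n)+c\tau_n|g^n|_2^2\le0 .$$
The function $\Gamma$ is superlinear, and $E(u^0)\le C$ by Jensen's inequality. Hence
$$\max_n\sum_im_i\Gamma(u_i^n)+\sum_{n,i}m_i\Gamma(u_i^{n-1}|u_i^n)+\|g\|_2^2\le C.\tag{11}$$
Also, by (5),
$$|F_{\kappa j}|\le C|\kappa|h_\kappa^{-1}\sqrt{\eta_{\kappa j}}\,g_\kappa.\tag{12}$$

Take $P$ so large that $p(a)+V(x)\in J_P$ whenever $a\in\mathcal I$ and $|a|\le1$. For $k\in[P,2P]$, set
$$v_i=T_k(x_i,u_i),\qquad w_i=\phi(v_i),\qquad\chi_i=\mathbf 1_{J_k}(H_i),\qquad\hat F_{ij}=\chi_i\chi_jF_{ij}.$$
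For large $P$ we have $|v_i|\le\min(|u_i|,K-1)$. Moreover, $\hat H_i=p(v_i)+V(x_i)$ is the projection of $H_i$ onto $\overline{J_k}$. Define $f_i^n$ by
$$m_i(v_i^n-v_i^{n-1})+\tau_n\sum_j\hat F^n_{ij}=\tau_nm_if_i^n.\tag{13}$$
On $(t_{n-1},t_n]$ put $\mathsf v=\pi v^n$, $\mathsf w=\Pi w^n$ and $\mathsf f=\pi f^n$. For $t\le0$ put $\mathsf v=\pi v^0$.

Partition $\mathbb R$ into $J_k$ and the components of its complement. Call a space-time cell *cut* if its nodal values of $H$ do not all lie in the same part.

**Lemma 2.** *For some $k\in[P,2P]$, the cut cells have total measure at most $Ch$, and*
$$\|\mathsf f\|_1+\max_{n\ge0}|\pi u^n-\pi v^n|_1\le C/P,\qquad|D_\kappa w|\le C_Ph_\kappa(1+g_\kappa).\tag{14}$$

*Proof.* Subtract $\chi_i^n$ times (2) from (13):
$$\tau_nm_if_i^n=m_i\int_{u_i^{n-1}}^{u_i^n}\big[\mathbf 1_{J_k}(p(a)+V(x_i))-\chi_i^n\big]da-\tau_n\sum_j\chi^n_i(1-\chi^n_j)F^n_{ij}.$$
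We have $\int_0^\infty|\mathbf 1_{J_k}(r)-\mathbf 1_{J_k}(r')|\,dk\le|r-r'|$. With (11) and (12), this gives
$$\int_P^{2P}\|\mathsf f\|_1\,dk\le\sum_{n,i}m_i\Gamma(u_i^{n-1}|u_i^n)+\sum_n\tau_n\sum_{\kappa,j}|D_{\kappa j}H^n||F^n_{\kappa j}|\le C.$$

In a cut cell there is $j$ such that $H_\kappa$ and $H_j$ lie in different parts. Then $k$ or $-k$ lies between them. Also, one of the two nodes has $|u|\ge1$, so $\eta_{\kappa j}\ge\eta(1)/2$. The set of $k$ for which a given cell is cut therefore has measure at most $Ch_\kappa g_\kappa$. Markov's inequality gives one $k$ for which both the bound on $\mathsf f$ and the bound on the cut cells hold.

Where $u_i\ne v_i$, convexity gives $\Gamma(u_i)\ge(p(v_i)-p(1))(u_i-v_i)\ge(P-C)|u_i-v_i|$. With (11), this bounds $\pi u^n-\pi v^n$.

Finally,
$$D_{\kappa j}w=\tilde\eta_{\kappa j}D_{\kappa j}(\hat H-V),\tag{15}$$
where $\tilde\eta_{\kappa j}$ is a value of $\eta$ at a point between $v_\kappa$ and $v_j$. We have $\tilde\eta_{\kappa j}\le\min(\eta(K),2\eta_{\kappa j})$ and $|D_{\kappa j}\hat H|\le|D_{\kappa j}H|$. The last bound follows. ∎

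Fix this $k$. By (11) and (14),
$$\|\mathsf w\|_{L^2(X)}\le C_P,\qquad\|\mathsf w-\phi(\mathsf v)\|_2\le C_Ph.\tag{16}$$
Let $G\in\{\beta,\mu\}$, and let $G_\epsilon$ be its mollification at scale $\epsilon\le1$. Then
$$\|G(\phi(\mathsf v))-G_\epsilon(\mathsf w)\|_2\le C\omega(\epsilon)+C_Ph/\epsilon,\qquad\|G_\epsilon(\mathsf w)\|_{L^2(X)}\le C_P/\epsilon.\tag{17}$$
The same holds with $\mathsf v$ replaced by the function equal to $v_\kappa$ on each cell $\kappa$.

**Lemma 3.** *If $\delta\le\lambda\le1$ and $0<s\le\lambda$, then*
$$\|\mathsf v-\mathsf v(\cdot-s)\|_1+\|(1-R_\lambda)\mathsf v\|_1\le\varpi(\lambda).$$

*Proof.* For the second term, use (8) and (17) with $G=\beta$ and $\epsilon=\lambda^{1/4}$.

For the first, we follow [AL]. For $t>s$, sum (13) over the steps between $t-s$ and $t$, and test with $w(t)-w(t-s)$. Since $|\hat F_{\kappa j}|\le C_P|\kappa|h_\kappa^{-1}g_\kappa$,
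$$\int_\Omega\Phi(\mathsf v(t)|\mathsf v(t-s))\le C_P\int_{|t'-t|<\lambda}\Big(|\mathsf f(t')|_1+|g(t')|_2\,\|\mathsf w(t)-\mathsf w(t-s)\|_X\Big)dt'.$$
The integral of the right side in $t$ is at most $C_P\lambda$. The times $t\le s$ contribute at most $C_P\lambda$ as well. Apply (10). ∎

## 4. Weak consistency

For $z$ with $z(T)=0$, put $\|z\|_Z=\|\mathcal Az\|_{L^\infty(L^2)}+\|\partial_tz\|_{L^2(X)}$. Let $\underline z=z(t_{n-1})$ on $(t_{n-1},t_n]$, and define
$$\mathcal R(z)=-\iint_Q\mathsf v\,\partial_tz-(\mathsf v(0),z(0))+\iint_Q(\Lambda\nabla\mathsf w+\eta(\mathsf v)\mathbf b)\cdot\nabla z.$$

**Lemma 4.** $\big|\mathcal R(z)-\iint_Q\mathsf f\,\pi I\underline z\big|\le\varpi(\delta)\|z\|_Z$.

*Proof.* Let $\|z\|_Z=1$ and $\psi=I\underline z$. By (6), $\|\Pi\psi-z\|_{L^2(X)}\le C\delta$. Testing (13) with $\psi$ and summing by parts gives
$$-\iint\mathsf v\,\pi I\partial_tz-(\mathsf v(0),\pi Iz(0))+\int_0^T\sum_{\kappa,j}\hat F_{\kappa j}D_{\kappa j}\psi=\iint\mathsf f\,\pi\psi.$$
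By (6), removing $\pi I$ from the first two terms costs $C_Ph$.

We compare $\hat F$ with the following flux, whose two expressions agree by (15):
$$F^*_{\kappa j}=\sum_la^\kappa_{jl}\big[D_{\kappa l}w+\eta(v_\kappa)D_{\kappa l}V\big]=\sum_la^\kappa_{jl}\big[\tilde\eta_{\kappa l}D_{\kappa l}\hat H+(\eta(v_\kappa)-\tilde\eta_{\kappa l})D_{\kappa l}V\big].$$
Let $B\subset Q$ be the union of the cut cells and the cells where $g>h^{-1/2}$. Then $|B|\le Ch$.

Outside $B$ we have $|D_\kappa w|\le C_P\sqrt h$. So $\sqrt\eta$ oscillates by at most $\varpi(h)$ on the interval spanned by the nodal values of $v$ in such a cell. There are two cases.

- All $\chi_i$ vanish in the cell. Then $\hat F=0$ and $D_\kappa\hat H=0$.
- All $\chi_i$ equal $1$. Then $v=u$, $\hat F=F$, and $|\sqrt{\eta_{\kappa j}\eta_{\kappa l}}-\tilde\eta_{\kappa l}|\le\varpi(h)\sqrt{\eta_{\kappa l}}$, because $\tilde\eta_{\kappa l}\le2\eta_{\kappa l}$.

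On $B$ we use (12) and (14). In all cases,
$$|\hat F_{\kappa j}-F^*_{\kappa j}|\le|\kappa|h_\kappa^{-1}(1+g_\kappa)\big(\varpi(h)+C_P\mathbf 1_B\big).$$
By (5), (11) and (7), replacing $\hat F$ by $F^*$ costs at most
$$\varpi(h)+C_P\|\nabla\Pi\psi\|_{L^2(B)}\le\varpi(h)+C_P\big(\delta+|B|^{1/2-1/q}\big).$$

Next,
$$\sum_jF^*_{\kappa j}D_{\kappa j}\psi=\int_\kappa\Lambda(\nabla\mathsf w+\eta(v_\kappa)\nabla\Pi V)\cdot\nabla\Pi\psi.$$
Replacing $\Pi\psi$ by $z$ costs $C_P\delta$. Put $y=\mu_{\sqrt h}(\mathsf w)$. By (17), replacing $\eta(v_\kappa)$ or $\eta(\mathsf v)$ by $y$ costs $\varpi(h)$.

It remains to treat $e=\Pi V-V$, which is Lipschitz and satisfies $|e|\le Ch$. We have
$$\iint y\,\Lambda\nabla e\cdot\nabla z=\iint ye\,(\mathcal Az-z)-\iint e\,\Lambda\nabla y\cdot\nabla z.$$
By (17), this is at most $C_P\sqrt h$ in absolute value. ∎

## 5. From a weak residual to a strong one

A *perturbed solution* is a pair $\tilde w\in L^2(0,T;X)$, $\tilde u=\beta(\tilde w)\in H^1(0,T;X')$, such that $\tilde u(0)\ge0$ and
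$$\partial_t\tilde u=\operatorname{div}\big(\Lambda\nabla\tilde w+\mu(\tilde w)\mathbf b+\mathbf r\big)+\tilde f,\qquad\tilde f,\mathbf r\in L^2(Q).\tag{18}$$

**Proposition 5.** *There is a perturbed solution with $\tilde u(0)=\mathsf v(0)$ and*
$$\|\tilde u-\mathsf v\|_1+\|\mathbf r\|_2\le\varpi(\delta),\qquad\|\tilde f\|_1\le C/P+\varpi(\delta).$$

*Proof.* **Step 1: smoothing.** Let $\delta\le\lambda\le1$, and write $\langle y\rangle(t)=\lambda^{-1}\int_{t-\lambda}^ty$. Put
$$U=R_\lambda\langle\mathsf v\rangle,\qquad W=R_\lambda\langle\mathbf 1_{t>0}\mathsf w\rangle,\qquad\bar\eta=\langle\mathbf 1_{t>0}\,\eta(\mathsf v)\rangle.$$
Then $|U|\le K-1$ and $U(0)=R_\lambda\mathsf v(0)$. Lemma 3, (8) and (16) give
$$\|U-\mathsf v\|_1+\|W-\phi(U)\|_1+\|\bar\eta-\eta(U)\|_2\le\varpi(\lambda).\tag{19}$$
Define
$$f_\lambda=\partial_tU+\mathcal AW-W-R_\lambda\operatorname{div}(\bar\eta\mathbf b)\in L^2(Q).$$
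Take $\zeta$ with $|\zeta|\le1$, extended by zero for $t>T$, and put $z(t)=\lambda^{-1}\int_t^{t+\lambda}R_\lambda\zeta$. The resolvent is self-adjoint and commutes with $\mathcal A$, so Fubini's theorem gives $\iint f_\lambda\zeta=\mathcal R(z)$. Moreover, $|z|\le1$ and $\|z\|_Z\le C\lambda^{-2}$. Lemmas 2 and 4 and (6) now give
$$\|f_\lambda\|_1\le C/P+\varpi_0(\delta)\lambda^{-2}\tag{20}$$
for some modulus $\varpi_0$.

**Step 2: restoring the constitutive law.** By (B1), solve
$$\partial_t\tilde u+\mathcal A\tilde w=W+f_\lambda+\operatorname{div}(\bar\eta\mathbf b),\qquad\tilde u=\beta(\tilde w),\qquad\tilde u(0)=\mathsf v(0).$$
This is (18) with $\tilde f=f_\lambda+W-\tilde w$ and $\mathbf r=(\bar\eta-\eta(\tilde u))\mathbf b$.

The difference $e=\tilde u-U$ satisfies $|e|\le2K$ and
$$\partial_te+\mathcal A(\tilde w-W)=(1-R_\lambda)\operatorname{div}(\bar\eta\mathbf b).$$
The source $f_\lambda$ has cancelled. Test with $\mathcal A^{-1}e$. By (8), the right side contributes at most $C|\bar\eta\mathbf b|_2\|(1-R_\lambda)e\|_{X'}\le C_P\sqrt\lambda$, and $\|e(0)\|_{X'}\le C_P\sqrt\lambda$. Therefore
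$$\iint(\tilde w-\phi(U))\,e\le2K\|W-\phi(U)\|_1+C_P\sqrt\lambda\le\varpi(\lambda).$$
The function $\tilde w-\phi(\tilde u)$ vanishes unless $|\tilde u|=K$. There it has the sign of $e$, and $|e|\ge1$. Hence
$$(\tilde w-\phi(U))\,e\ge\Phi(\tilde u|U)+|\tilde w-\phi(\tilde u)|.$$
By (10) and (19),
$$\|\tilde u-\mathsf v\|_1+\|\tilde w-W\|_1+\|\mathbf r\|_2\le\varpi(\lambda).$$
Choose $\lambda=\min(1,\delta+\varpi_0(\delta)^{1/3})$ and use (20). ∎

## 6. The continuous problem

**Lemma 6.** *Every bounded $u_0\ge0$ has a nonnegative bounded solution on any finite time interval.*

*Proof.* This is the classical argument of [AL], which we recall. Put $k=p(\max(1,|u_0|_\infty))+|V|_\infty$ and take $K>p^{-1}(k+|V|_\infty)$. Given $y$ with $|y|\le K$, use (B1) to solve
$$\partial_tu+\mathcal Aw=\phi(y)+\operatorname{div}(\eta(y^+)\mathbf b),\qquad u=\beta(w),\qquad u(0)=u_0.$$
Testing with $w$ bounds $w$ in $L^2(X)$ and $\partial_tu$ in $L^2(X')$. With (10), these bounds control the space and time translates of $u$. So $y\mapsto u$ is compact in $L^2(Q)$. It is continuous by monotonicity in $X'$. Schauder's theorem gives a fixed point:
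$$\partial_tu-\operatorname{div}(\Lambda\nabla w+\eta(u^+)\mathbf b)=\phi(u)-w.$$
The right side has the sign of $-w$ and vanishes where $|u|<K$.

Using (B2) with $G=\min(r,0)$ gives $u\ge0$. Next use $G=(\hat p(r)+V-k)^+$, where
$$\hat p(r)=p(1)+\int_{\phi(1)}^{\max(r,\phi(1))}\frac{dr'}{\mu(r')}.$$
Note that $\hat p(\phi(a))=p(a)$ for $1\le a\le K$. Where $G>0$, the flux equals $\mu(w)\Lambda\nabla G(\cdot,w)$. So the corresponding nonnegative functional is nonincreasing, and it vanishes initially. Thus $u\le p^{-1}(k+|V|_\infty)<K$, and $w=\phi(u)$. ∎

**Proposition 7.** *Assume (U1) or (U2). Let $u$ be a bounded solution on $[0,T+1]$ with $0\le u\le K$. Every perturbed solution satisfies*
$$\sup_{t\le T}|\tilde u(t)-u(t)|_1\le|\tilde u(0)-u(0)|_1+C\|\tilde f\|_1+\varpi(\|\mathbf r\|_2).\tag{21}$$
*Here $\varpi$ may depend on $u$, but $C$ does not. If (H) holds and $u(0)=u_0$, then $\varpi$ satisfies (9).*

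Taking $\tilde f=0$ and $\mathbf r=0$ gives uniqueness and $L^1$ contraction for bounded solutions.

*Proof.* Fix $\sigma,\ell,\epsilon\in(0,1)$, and put $w=\phi(u)$.

**Step 1: cutting off the vacuum.** Under (U1), let $\theta(r)=r$. Under (U2), let $\theta(0)=0$ and $\theta'(r)=\min(1,(|r|/\ell-1)^+)$, and set $\alpha=1$. Put
$$\nu(r)=\int_0^r\theta''\mu,\qquad\hat\mu=\theta'\mu-\nu.$$
Then $|\nu|\le\omega(2\ell)$ and
$$|\hat\mu(r)-\hat\mu(r')|\le L|\theta(r)-\theta(r')|^\alpha.\tag{22}$$
Under (U1), $\hat\mu=\mu$ and $L$ is its Hölder constant. Under (U2), $\hat\mu'=\theta'\mu'$ and $L$ is the Lipschitz constant of $\mu$ on $[\ell,\infty)$.

We claim that
$$\iint|\theta''(\tilde w)||\nabla\tilde w|^2\le C\Theta,\qquad\Theta:=\|\tilde f\|_1+\omega(2\ell)+\ell^{-1}\|\mathbf r\|_2^2.\tag{23}$$
Only the case (U2) needs proof. Use (B2) with $G=\theta'(r)\operatorname{sign}r$, so that $G'=|\theta''|$. The corresponding functional is within $C\omega(2\ell)$ of $|\tilde u|_1$. Since $\tilde u(0)\ge0$,
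$$|\tilde u(T)|_1\ge\int\tilde u(T)\ge|\tilde u(0)|_1-\|\tilde f\|_1 .$$
The drift term equals $\iint\mathbf b\cdot\nabla\big(\int_0^{\tilde w}|\theta''|\mu\big)$, which is $O(\omega(2\ell))$ by (U2). Young's inequality handles the term with $\mathbf r$, and (23) follows.

**Step 2: doubling the time variable.** Let $S$ be odd, nondecreasing and $C^1$, with $S=1$ on $[\epsilon,\infty)$. For $|a|\le K$ and $c\in\mathbb R$, define
$$\mathfrak q(a,c)=\int_{\beta(c)}^a\theta'(\phi(a'))\,S\big(\theta(\phi(a'))-\theta(c)\big)\,da'.$$
Then
$$\big|\mathfrak q(a,c)-|a-\beta(c)|\big|\le2\omega(2\ell)+2K\sqrt\epsilon+2\omega(2\sqrt\epsilon).\tag{24}$$
To see this, note that the integrand has the sign of $a-\beta(c)$. The set where $\theta'\neq1$ has length at most $2\omega(2\ell)$. Where $|S|\ne1$, either $\theta'<\sqrt\epsilon$, or $\phi(a')$ lies in one of two intervals of length at most $2\sqrt\epsilon$.

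For $s\in(0,T+1)$, put $y=\theta(\tilde w(t))-\theta(w(s))$ and
$$Q_1(t,s)=\int_\Omega\mathfrak q(\tilde u(t),w(s)),\qquad Q_2(t,s)=\int_\Omega\mathfrak q(u(s),\tilde w(t)).$$
For fixed $s$, apply (B2) with the test function $\theta'(\tilde w)S(y)$. In the drift term, use the identity
$$\mu(\tilde w)\theta''(\tilde w)S(y)\nabla\tilde w=\nabla\big(\nu(\tilde w)S(y)\big)-\nu(\tilde w)\nabla S(y).$$
The full gradient on the right is controlled by (U2), and it vanishes under (U1). The other terms containing $\theta''$ are controlled by (23). We obtain
$$\partial_tQ_1\le-\int\big(\Lambda\nabla\theta(\tilde w)+\hat\mu(\tilde w)\mathbf b+\theta'(\tilde w)\mathbf r\big)\cdot\nabla S(y)+Y_1(t),$$
with $Y_1\ge0$ and $\int Y_1\le C\Theta$. In the same way,
$$\partial_sQ_2\le\int\big(\Lambda\nabla\theta(w)+\hat\mu(w)\mathbf b\big)\cdot\nabla S(y)+Y_2(s),$$
with $Y_2\ge0$ and $\int Y_2\le C\omega(2\ell)$. Add these inequalities. Ellipticity, Young's inequality and (22) give
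$$\partial_tQ_1+\partial_sQ_2\le C\int S'(y)\big(L^2|y|^{2\alpha}+|\mathbf r|^2\big)+Y_1(t)+Y_2(s).$$

Let $\varphi$ be a smooth probability density supported in $(0,\sigma)$, with $\int|\varphi'|\le C/\sigma$. Multiply by $\varphi(s-t)$ and integrate over all $s$ and over $t\in(0,t_*)$. The left side becomes
$$\Big[\int\varphi(s-t)Q_1(t,s)\,ds\Big]_{t=0}^{t=t_*}+\iint\varphi'(s-t)(Q_1-Q_2)\,ds\,dt.$$
Put $o(\sigma)=\sup_{t\le T,\,0\le s\le\sigma}|u(t+s)-u(t)|_1$. By (24),
$$\begin{aligned}|\tilde u(t_*)-u(t_*)|_1\le{}&|\tilde u(0)-u(0)|_1+C\|\tilde f\|_1+C(\ell^{-1}+\sup S')\|\mathbf r\|_2^2\\&+2o(\sigma)+\sigma^{-1}\varpi(\ell+\epsilon)+CL^2\sup_r|r|^{2\alpha}S'(r).\end{aligned}\tag{25}$$

**Step 3: choice of parameters.** If $\alpha>\frac12$, take $S'\le2/\epsilon$. The last supremum is then at most $2\epsilon^{2\alpha-1}$. If $\alpha=\frac12$, take $S$ with $|r|S'(r)\le\epsilon$. This is possible because $\int_0dr/r=\infty$ (the Yamada–Watanabe construction).

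Choosing $\sigma$, then $\ell$, then $\epsilon$, makes the second line of (25) arbitrarily small. This proves (21).

Now assume (H) and $u(0)=u_0$. By the contraction just proved, $o(\sigma)=\sup_{s\le\sigma}|u(s)-u_0|_1$. For smooth $c$, testing the equation with $w-c$ and using Young's inequality gives
$$\int\Phi(u(s)|u_0)\le2K|c-\phi(u_0)|_1+C_P\,s\,(1+|\nabla c|_2^2).$$
The function $\phi(u_0)$ has fractional regularity, because $\phi$ is Hölder. Take for $c$ its mollification at scale $s^{1/4}$. By (10), $o(\sigma)\le CK^N\sigma^\gamma$.

We also have $L\le C(K/\ell)^N$ and $\alpha>\frac12$. Take $\ell=\sigma^{N_1}$ and $\epsilon=\sigma^{N_2}$, with $N_1$ and then $N_2$ large. The second line of (25) is then at most $CK^N\sigma^\gamma$, while $\ell^{-1}+\sup S'\le C\sigma^{-N_2}$. Taking $\sigma=\min(\frac12,\|\mathbf r\|_2^{1/N_2})$ gives (9). ∎

## 7. Proofs of Theorems 1 and 2

### Solvability

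Fix the discretization and a large $M$. For $a\ge M$, modify $\eta$ and $p$ continuously so that $\eta$ is constant and $p$ has slope $1$, and extend to negative arguments as before. The modified functions satisfy (G). So the modified scheme has a solution with nonincreasing energy [CG, Theorem 2.3].

For large $M$, the initial energy is unchanged. By convexity, the modified entropy is at least $(|V|_\infty+1)|a|-C$, with $C$ independent of $M$. Hence $\sum_im_i|u_i^n|\le C$, uniformly in $M$. For $M>C/\min m_i$, this solution solves (2).

### Theorem 1(a)

By (14) and (19), $u_h$ lies within $C/P+\varpi(\lambda)$ of $U$ in $L^1(Q)$ once $\delta\le\lambda$. For fixed $P$ and $\lambda$, the functions $U$ are bounded in $H^1(Q)$. This proves relative compactness.

Let $u_h\to u$ and fix $P$. Along a subsequence, the levels chosen in Lemma 2 converge to some $k$. Then $\mathsf v\to T_ku$ and $\mathsf v(0)\to T_ku_0$ in $L^1$. By (16), $\mathsf w\rightharpoonup\phi(T_ku)$ in $L^2(X)$.

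For smooth $z$ with $z(T)=0$, Lemmas 2 and 4 give
$$\limsup|\mathcal R(R_\lambda z)|\le C\|z\|_\infty/P.$$
Pass to the limit in the discretization, and then let $\lambda\to0$.

### Theorem 1(b) and estimate (3)

Let $u^\flat$ be any nonnegative bounded solution, and take $P$ so large that $u^\flat\le K$. Lemma 2 and Propositions 5 and 7 give
$$\|u_h-u^\flat\|_1\le C/P+T|\pi u^0-u^\flat(0)|_1+\varpi(\delta).\tag{26}$$
Averaging is an $L^1$ contraction, so for every Lipschitz $c$,
$$|\pi u^0-u_0|_1\le2|u_0-c|_1+Ch\operatorname{Lip}(c).$$
Thus $\pi u^0\to u_0$ in $L^1$, with an algebraic rate under (H).

For Theorem 1(b), take $u^\flat(0)=\min(u_0,M)$ in (26). Let $\delta\to0$, then $P\to\infty$, then $M\to\infty$.

Under (H), take $u^\flat=u$. By (9),
$$\|u_h-u\|_1\le C/P+C\big(1+p^{-1}(3P)\big)^N\delta^{\gamma_0}$$
for some $\gamma_0>0$. Choose $\gamma=\gamma_0/(N+1)$ and $P=p(\delta^{-\gamma})/3$. This gives (3), and hence (4) in case (i).

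### Estimate (4) in case (ii)

Now $\phi(a)=a$ and $K=1+e^{3P}$. We use duality, and show that $\mathsf f$ is much smaller in a weak norm than in $L^1$.

**Step 1: a tail bound.** Let $u^*$ be the largest nodal value of the discrete solution in each cell. Put
$$M=e^{P-|V|_\infty},\qquad\Sigma=\iint_{\{u^*\ge M\}}u^*.$$
For $y_i=\sqrt{u_i}$ we have
$$|D_{\kappa j}y|\le\tfrac12\max(y_\kappa,y_j)\,|D_{\kappa j}(H-V)|\le Ch_\kappa(g_\kappa+\sqrt{u^*}).$$
For small $h$, it follows that $\sqrt{u^*}\le2\pi y+Chg$.

Mass conservation gives $|\pi y|_2\le C$. Equivalence of norms on each simplex and Sobolev's inequality then give
$$|\pi y|_6\le C|\Pi y|_6\le C(1+|g|_2).$$
Where $u^*\ge M$, either $\sqrt{u^*}\le Chg$, or $\sqrt M\le\sqrt{u^*}\le4\pi y$. At each time, the second set has measure at most $C/M$. Hölder's inequality and (11) give
$$\|u_h-\mathsf v\|_1\le\Sigma\le C(M^{-2/3}+h^2).\tag{27}$$

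**Step 2: duality.** Let $\zeta=\operatorname{sign}(\mathsf v-u)$, extended by zero after $T$. For $\delta\le\lambda\le1$, put $\zeta_\lambda(t)=\lambda^{-1}\int_t^{t+\lambda}\zeta$. Solve
$$-\partial_tz-\operatorname{div}(\Lambda\nabla z)+\mathbf b\cdot\nabla z=\zeta_\lambda,\qquad z(T)=0.$$
The function $\partial_tz$ solves the same problem with source $\partial_t\zeta_\lambda$. The energy estimate and the equation therefore give $\|z\|_Z\le C/\lambda$.

The maximum principle and the De Giorgi–Nash estimate give $\|z\|_{C^\vartheta(\overline Q)}\le C$ for some $\vartheta>0$, uniformly in $\lambda$ and $P$. Here we apply the interior estimate [LSU, Theorem III.10.1] after flattening the boundary, reflecting evenly, and extending $z$ by zero for $t>T$.

We have $\iint u\zeta_\lambda=(u_0,z(0))$ and
$$\mathcal R(z)=\iint\mathsf v\zeta_\lambda+\iint(\mathsf w-\mathsf v)(\mathcal Az-z)-(\mathsf v(0),z(0)).$$
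For large $P$, $\mathsf v(0)=\pi u^0$. Lemmas 3 and 4, (16), and the bound on $o(\lambda)$ give
$$\|\mathsf v-u\|_1\le\Big|\iint\mathsf f\,\pi I\underline z\Big|+\varpi(\lambda)+\varpi(\delta)/\lambda.\tag{28}$$

**Step 3: the source term.** For $0<\rho\le1$, choose a smooth $c$ with $c(T)=0$, $\|z-c\|_\infty\le C\rho^\vartheta$ and $\operatorname{Lip}(c)\le C/\rho$. Subtracting (2) from (13) gives
$$\iint\mathsf f\,\pi I\underline c=\iint(u_h-\mathsf v)\,\pi I\partial_tc+\int_0^T\sum_{\kappa,j}(\hat F_{\kappa j}-F_{\kappa j})D_{\kappa j}I\underline c .$$
The two fluxes differ only in cells where $u^*\ge M$. By (6), (11), (12) and (14),
$$\Big|\iint\mathsf f\,\pi I\underline z\Big|\le C\rho^\vartheta+C\rho^{-1}(\Sigma+\Sigma^{1/2}).$$
Optimize in $\rho$ and $\lambda$, and use (9), (27) and (28). This gives
$$\|u_h-u\|_1\le C(e^{-P}+h)^\gamma+Ce^{3NP}\delta^\gamma.$$
Take $P$ to be a small multiple of $|\log\delta|$. This completes the proof of Theorems 1 and 2. ∎

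## 8. Proof of Theorem 3

We use the relative entropy method. Put $\bar u_i^n=u(x_i,t_n)$ and $\bar p=p(\bar u)$, and let $\bar H=\bar p+V$. Define
$$e_i^n=\Gamma(u_i^n|\bar u_i^n),\qquad\mathcal E^n=\sum_im_ie_i^n.$$
Then $\mathcal E^0\le Ch^2$.

Choose $\epsilon_0>0$ so that the closed $\epsilon_0$-neighbourhood of the range of $p(u)$ lies in $p((0,\infty))$. Let $\psi_i$ be the projection of $y_i$ onto $[-\epsilon_0,\epsilon_0]$. Taylor's formula and the superlinearity of $\Gamma$ give
$$\begin{cases}y_i^2+|u_i-\bar u_i|^2\le Ce_i&\text{if }|y_i|\le\epsilon_0,\\ 1+\Gamma(u_i)\le Ce_i&\text{otherwise.}\end{cases}\tag{29}$$
In particular, $\psi_i^2\le Ce_i$.

**Step 1: the time difference.** We have
$$\Gamma(a|\bar a)=\max_y\Big[ay-\int_{p(\bar a)}^{p(\bar a)+y}p^{-1}\Big],$$
and the maximum is attained at $y=p(a)-p(\bar a)$. Use $y=y_i^n$ at both time levels. Dropping the index $i$, we get
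$$\begin{aligned}e^n-e^{n-1}\le{}&(u^n-u^{n-1})y^n-(\bar u^n-\bar u^{n-1})\psi^n\\&-\int_{\bar p^{n-1}}^{\bar p^n}\big[p^{-1}(r+y^n)-p^{-1}(r)-(p^{-1})'(r)\psi^n\big]dr.\end{aligned}\tag{30}$$
The interval of integration has length at most $C\tau_n\le1$. The integrand is $O(e^n)$. If $|y^n|\le\epsilon_0$, this follows from Taylor's formula and (29). Otherwise it follows from (29) and the growth hypothesis, since $|r+y^n-p(u^n)|\le1$.

**Step 2: consistency.** Let $M_\kappa=\operatorname{diag}(\sqrt{\eta_{\kappa j}})$, and define $\bar M_\kappa$ in the same way from $\bar u$. The regularity hypotheses give
$$\pi\frac{\bar u^n-\bar u^{n-1}}{\tau_n}=\partial_tu(t_n)+O(h+\tau),\qquad\bar M_\kappa=\sqrt{\eta(\bar u_\kappa)}\,\mathrm{Id}+O(h).$$
Since $\Pi$ reproduces affine functions, $\nabla\Pi\bar H=\nabla(p(u)+V)+O(h)$. Testing (1) at time $t_n$ with $\Pi\psi$ therefore gives
$$\Big|\sum_im_i\frac{\bar u_i^n-\bar u_i^{n-1}}{\tau_n}\psi_i+\sum_\kappa\bar M_\kappa D_\kappa\psi\cdot A_\kappa\bar M_\kappa D_\kappa\bar H\Big|\le C(h+\tau)\big(|\pi\psi|_2+|\nabla\Pi\psi|_2\big).\tag{31}$$
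The difference $D_{\kappa j}\psi$ vanishes unless one of its two nodes has $y>-\epsilon_0$. In that case $\eta_{\kappa j}\ge c$. Hence
$$|D_\kappa\psi|\le C|M_\kappa D_\kappa y|.\tag{32}$$

**Step 3: the flux difference.** Put
$$\Xi_\kappa=M_\kappa D_\kappa y\cdot A_\kappa M_\kappa D_\kappa\bar H-\bar M_\kappa D_\kappa\psi\cdot A_\kappa\bar M_\kappa D_\kappa\bar H.$$
Let $\hat e_\kappa$ be the sum of the $e_i$ over the nodes of $\kappa$. There are two cases.

- All nodes of $\kappa$ satisfy $|y_i|\le\epsilon_0$. Then $\psi=y$ in the cell, and $|M_\kappa-\bar M_\kappa|^2\le C\hat e_\kappa$.
- Some node has $|y_i|>\epsilon_0$. Then $1+|M_\kappa|^2\le C\hat e_\kappa$, by (29) and the growth hypothesis.

In both cases, (5), (32) and $|D_\kappa\bar H|\le Ch_\kappa$ give
$$|\Xi_\kappa|\le C|\kappa|h_\kappa^{-1}|M_\kappa D_\kappa y|\sqrt{\hat e_\kappa}.$$
By (L), $\sum_\kappa|\kappa|\hat e_\kappa\le C\mathcal E$.

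**Step 4: conclusion.** Put $\mathcal D^n=\sum_\kappa|\kappa|h_\kappa^{-2}|M_\kappa D_\kappa y^n|^2$. Sum (30) with weights $m_i$. Insert (31), and (2) tested with $y^n$, using $H=y+\bar H$. Young's inequality gives
$$\mathcal E^n-\mathcal E^{n-1}+c\tau_n\mathcal D^n\le C\tau_n\big(\mathcal E^n+(h+\tau)^2\big).$$
For $\tau\le\tau_0$, the discrete Gronwall lemma yields
$$\max_n\mathcal E^n+\sum_n\tau_n\mathcal D^n\le C(h+\tau)^2.$$
Finally, $|u_i-\bar u_i|\le C(\sqrt{e_i}+e_i)$ by (29), and $|\pi\bar u^n-u(t_n)|_1\le Ch$. This proves the theorem. ∎
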